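\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defi}[lemm]{Definition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newenvironment{demo}{\noindent{\bf Proof: }}{\hfill$\diamond$\medskip}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sph{\mathbb S}
\def\D{\mathbb D}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\vp{\varphi}
\def\ep{\varepsilon}
\def\nd{\noindent}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Topological classification of Morse-Smale diffeomorphisms on manifolds of any dimension $n\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy\tableofcontents

\begin{abstract}
We give a complete invariant of topological conjugacy for all Morse-Smale diffeomorphisms of closed manifolds of dimension $n\geq3$. It consists of a closed manifold of wandering orbits, the traces in it of the invariant manifolds of the saddles, and a framing of each trace of codimension at least two. For $n\geq 4$ the framings cannot be omitted, and on every closed $n$-manifold the conjugacy problem is algorithmically undecidable.
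\end{abstract}

\section{Introduction and formulation of the results}\label{I}

The study of structurally stable systems began with the rough flows of A.~Andronov and L.~Pontryagin \cite{AP}. On surfaces, such flows were classified by E.~Leontovich, A.~Mayer and M.~Peixoto through the mutual position of their separatrices (see \cite{Pe}). S.~Smale \cite{Sm} carried the definition over to any dimension and to discrete time.

\begin{defi} A diffeomorphism of a closed manifold is \emph{Morse-Smale} if:
\begin{enumerate}
\item it has finitely many non-wandering points, and they are hyperbolic periodic points;
\item every stable manifold $W^s_p$ of such a point is transverse to every unstable manifold $W^u_q$.
\end{enumerate}
\end{defi}

Diffeomorphisms $f:M\to M$ and $f':M'\to M'$ are \emph{topologically conjugate} when $hf=f'h$ for some homeomorphism $h:M\to M'$. Morse-Smale diffeomorphisms are structurally stable \cite{Pa,PS}, so they form countably many conjugacy classes. The problem is to tell these classes apart.

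Throughout the paper, $M$ is a closed connected manifold of dimension $n\geq3$, and $MS(M)$ is the set of its Morse-Smale diffeomorphisms of class $C^2$ or higher. Nothing is assumed about orientations. The \emph{index} of a periodic point $p$ is $\dim W^u_p$, and $\Om_k$ is the set of periodic points of index $k$. A \emph{saddle} has index different from $0$ and $n$. We call a saddle \emph{intermediate} if its index $k$ satisfies $2\leq k\leq n-2$. For $f\in MS(M)$, put
$$A_f=W^u_{\Om_0\cup\Om_1},\qquad R_f=W^s_{\Om_2\cup\dots\cup\Om_n},\qquad V_f=M\setminus(A_f\cup R_f).$$
The orbits in $V_f$ travel from the repeller $R_f$ to the attractor $A_f$, and they form a closed connected $n$-manifold $\hat V_f=V_f/f$. The covering $V_f\to\hat V_f$ is described by an epimorphism $\eta_f:H_1(\hat V_f;\Z)\to\Z$, whose value on a loop is $k$ if a lift of that loop joins $z$ to $f^k(z)$.

Each saddle orbit has a \emph{leaf} in $\hat V_f$. This is the projection of $W^s_p\cap V_f$ if $p$ has index $1$, and of $W^u_p\cap V_f$ otherwise. The two families of leaves are denoted by $\hat\Ga^s_f$ and $\hat\Ga^u_f$. A leaf need not be compact, and it may accumulate on other leaves.

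The leaves of codimension at least two are those of the intermediate saddles, and we equip them with one more structure. J.~Palis and S.~Smale \cite{PS} included the unstable manifold of each periodic orbit in an invariant foliation of a neighborhood, so that the foliations of different orbits are compatible (see Proposition \ref{compatible}). Choose such a system of foliations and project it to $\hat V_f$. The \emph{framing} of the leaf of an intermediate saddle is the germ, along this leaf, of the corresponding foliation. Its role is that of the framing of an attaching sphere in a handle decomposition. Let $\hat F_f$ be the collection of these framings.

\begin{defi} We call $(\hat V_f,\eta_f,\hat\Ga^s_f,\hat\Ga^u_f)$ the \emph{scheme} of $f$, and $(\hat V_f,\eta_f,\hat\Ga^s_f,\hat\Ga^u_f,\hat F_f)$ a \emph{framed scheme} of $f$.
\end{defi}

\begin{defi}\label{equiv} The schemes of $f$ and $f'$ are \emph{equivalent} if some homeomorphism $\hat\vp:\hat V_f\to\hat V_{f'}$ satisfies:

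{\rm(1)} $\eta_f=\eta_{f'}\hat\vp_*$;

{\rm(2)} $\hat\vp$ carries $\hat\Ga^s_f$ onto $\hat\Ga^s_{f'}$ and $\hat\Ga^u_f$ onto $\hat\Ga^u_{f'}$, leaf by leaf.

\nd The framed schemes are \emph{equivalent} if, in addition:

{\rm(3)} near each point of a framed leaf, $\hat\vp$ carries the framing foliation onto the framing foliation of the image leaf.
\end{defi}

On surfaces, Ch.~Bonatti and R.~Langevin \cite{BL} attached finite combinatorial invariants to structurally stable diffeomorphisms, and F.~B\'eguin \cite{Be} gave an algorithm for comparing them. In dimension three, separatrices may be wild, and schemes were introduced to deal with this \cite{BG,BGMP}. Ch.~Bonatti, V.~Grines, F.~Laudenbach and O.~Pochinka \cite{BGLP} proved that the scheme is a complete invariant in the absence of heteroclinic curves. Bonatti, Grines and Pochinka \cite{BGP} then removed this restriction for orientation preserving diffeomorphisms of orientable $3$-manifolds.

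For $n\geq4$, the classification results known to us exclude heteroclinic intersections; see \cite{GGP,GGPM}. Even for flows on $4$-manifolds, the case of two saddles joined by heteroclinic trajectories was treated only recently \cite{Gu}. V.~Medvedev and E.~Zhuzhoma \cite{MZ} showed, in any dimension, that a conjugacy given on a neighborhood of the sinks and of all unstable manifolds of saddles extends to $M$. They also noticed that in dimensions $8$ and $16$ the traces of the separatrices do not determine the dynamics.

Our main result has no restriction on indices or on heteroclinic intersections.

\begin{theo}\label{main} Two Morse-Smale diffeomorphisms of closed connected manifolds of dimension $n\geq3$ are topologically conjugate if and only if their framed schemes are equivalent. In particular, the equivalence class of the framed scheme does not depend on the choice of the foliations.
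\end{theo}

\begin{coro}\label{codim1} In every dimension $n\geq3$, the scheme is a complete invariant for Morse-Smale diffeomorphisms whose saddles all have index $1$ or $n-1$.
\end{coro}

For $n=3$ the corollary covers all Morse-Smale diffeomorphisms, so it contains the main theorems of \cite{BGLP} and \cite{BGP}. Our proof uses no three-dimensional topology.

Both implications in Theorem \ref{main} require changing the given homeomorphism. An equivalence of framed schemes does not, in general, extend to the one-dimensional separatrices. We make it extend by inserting collars and collapsing arcs. Conversely, a conjugacy has no reason to preserve the foliations, which are far from unique. This is remedied by the next theorem.

\begin{theo}\label{approx} Let $f$ and $f'$ be equipped with arbitrary compatible systems of foliations. Then every conjugacy from $f$ to $f'$ is a uniform limit of conjugacies which, near each unstable manifold, carry the unstable foliation of $f$ to that of $f'$.
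\end{theo}

The last two results show that the invariant cannot be simplified in the ways suggested by low dimensions.

\begin{theo}\label{needed} For every $n\geq4$ there are non-conjugate Morse-Smale diffeomorphisms of $n$-manifolds with equivalent schemes. On $\Sph^2\times\Sph^2$, infinitely many conjugacy classes share one scheme.
\end{theo}

In order to speak of algorithms, realize $M$ as a smooth semialgebraic submanifold of a Euclidean space, defined with rational coefficients; this is always possible by the construction of J.~Nash \cite{Na}. A diffeomorphism whose graph is given by finitely many polynomial equations and inequalities with rational coefficients will be called \emph{semialgebraic}. By structural stability, each conjugacy class in $MS(M)$ contains one.

\begin{theo}\label{undec} On every closed connected manifold $M$ of dimension $n\geq4$ there is $F\in MS(M)$ such that no algorithm decides whether a given semialgebraic $f\in MS(M)$ is topologically conjugate to $F$. On $\Sph^n$ this holds already for diffeomorphisms with ten non-wandering points and no intermediate saddle.
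\end{theo}

Thus for $n\geq 4$ no computable graph, or other computable finite object with decidable isomorphism problem, is a complete invariant. In contrast, for orientation preserving diffeomorphisms of $\Sph^n$ without heteroclinic intersections there is such a graph \cite{GGPM}. Theorem \ref{undec} is a dynamical relative of the undecidability theorem for higher-dimensional knots \cite{NW}. It differs in nature from the non-Borel results of \cite{FG}, which cannot hold within a class of structurally stable systems. We do not settle decidability for $n=3$, and we do not address the realization of abstract framed schemes.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{II} collects the facts about the dynamics that we need.
\item Section \ref{III} is devoted to compatible foliations.
\item In Section \ref{IV} we prove Theorems \ref{main} and \ref{approx}.
\item In Section \ref{V} we prove Theorems \ref{needed} and \ref{undec}.
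\item Section \ref{VI} contains the topological tools used in Section \ref{IV}. The main one is a version of the Edwards-Kirby theorem adapted to heteroclinic intersections.
\end{itemize}

\section{Dynamics of diffeomorphisms in the class $MS(M)$}\label{II}

Let $f\in MS(M)$. Denote its periodic orbits by $O_1,\dots,O_m$ and their invariant manifolds by $W^u_i$, $W^s_i$. The following facts are classical \cite{Sm,Pa,GZMP}.
\begin{itemize}
\item[(D1)] The manifolds $W^u_p$ are embedded Euclidean spaces and form a partition of $M$. The same is true of the manifolds $W^s_p$.
\item[(D2)] We have $W^u_j\cap W^s_i\neq\emptyset$ if and only if $W^u_i\subset\cl W^u_j$. The orbits can be, and will be, numbered so that this relation implies $i\leq j$ and the index does not decrease with the number.
\item[(D3)] The set $A_i=\bigcup_{j\leq i}W^u_j$ is an attractor with basin $B_i=\bigcup_{j\leq i}W^s_j$, and $M\setminus B_i$ is a repeller with basin $M\setminus A_i$. Convergence to them is uniform on compact subsets of the basins. The action of $f$ on $B_i\setminus A_i$ is free, proper and cocompact.
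\end{itemize}
We write
$$A=A_f,\qquad R=W^s_{\Om_{n-1}\cup\Om_n},\qquad L=W^u_{\Om_{n-1}}.$$
So $A$ and $R$ are compact sets of dimension at most one. Objects related to a second diffeomorphism $f'$ carry a prime, and a map $\vp$ is \emph{equivariant} if $\vp f=f'\vp$.

\begin{lemm}\label{conn} The set $V_f$ is connected. If $p$ is a saddle of index at least $2$, then $W^u_p\cap V_f$ is connected and dense in $W^u_p$. If $p\in\Om_1$, then $W^s_p\cap V_f$ is connected. The set $L\cap R$ is countable.
\end{lemm}
\begin{demo} Each of the first three sets is obtained from a connected manifold by removing a closed subset. By transversality, this subset is a finite union of submanifolds of codimension at least two. Likewise, $L\cap R$ is a finite union of submanifolds of dimension zero.
\end{demo}

Fix a distance $d$ on $M$, and define the \emph{orbit distance}
$$D(z,w)=\sup_{k\in\Z}d\bigl(f^k(z),f^k(w)\bigr).$$
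It is invariant under $f$, and every conjugacy is uniformly continuous from $D$ to $D'$. The forward iterates of $f$ are equicontinuous on compact subsets of $W^s_i$. Hence, for sequences $z_k,w_k$ in such a subset,
\begin{equation}\label{crit}
D(z_k,w_k)\to0\iff
\begin{cases} d(z_k,w_k)\to0,\ \text{ and}\\ d\bigl(f^{-n_k}(z_k),f^{-n_k}(w_k)\bigr)\to0\ \text{ whenever } n_k\to+\infty.\end{cases}
\end{equation}

\section{Compatible foliations}\label{III}

Choose topological coordinates $x$ on each $W^u_p$ and $y$ on each $W^s_p$ in which $f$ acts by orthogonal maps multiplied by $2$ and by $\frac12$ respectively.

\begin{prop}\label{compatible} Each orbit $O_i$ has an invariant open neighborhood $N_i=\bigsqcup_{p\in O_i}N_p$ contained in $B_i\setminus A_{i-1}$, with continuous retractions $\pi^s_i:N_i\to W^s_i$ and $\pi^u_i:N_i\to W^u_i$ which commute with $f$ and have the following properties.
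\begin{itemize}
\item[\rm(F1)] The map $(\pi^u_i,\pi^s_i)$ identifies $N_p$ with $\{(x,y):|x||y|<1\}$, and $W^u_p$, $W^s_p$ with $\{y=0\}$, $\{x=0\}$.
\item[\rm(F2)] The fibres of each retraction are $C^1$-submanifolds, and their tangent planes form a continuous field.
\item[\rm(F3)] For every $q\in O_j$, the set $W^u_q\cap N_i$ is a union of fibres of $\pi^s_i$, and $\pi^s_j\pi^s_i=\pi^s_j$ in a neighborhood of this set. The same holds with $s$ and $u$ exchanged.
\end{itemize}
\end{prop}

This is the Tubular Family Theorem \cite[\S2]{PS}, applied to $f$ and to $f^{-1}$. That theorem provides invariant retractions satisfying (F2), with fibres transverse to the base and with $W^u_p$ (resp. $W^s_p$) as the fibre over $p$, such that of two intersecting fibres of the same type, one contains the other. The last condition gives (F3). Near $p$, the two families of fibres are almost horizontal and almost vertical graphs, so they give product coordinates, which spread by equivariance. Every invariant neighborhood of $O_i$ contains a set $\{|x||y|<\tau\}$. Restricting to such a set and rescaling $y$ gives (F1). We call this operation \emph{shrinking}; it preserves all the properties.

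The \emph{unstable foliation} of $O_i$ is formed by the fibres of $\pi^s_i$. From now on we write $\pi_i$ for $\pi^s_i$.

\begin{lemm}\label{asymp} As $k\to+\infty$, both $d\bigl(f^{-k}(z),f^{-k}(\pi_jz)\bigr)$ and $d\bigl(f^{k}(z),f^{k}(\pi^u_jz)\bigr)$ tend to $0$, uniformly on compact subsets of $N_j$.
\end{lemm}
\begin{demo} By symmetry it is enough to treat the first quantity. We use decreasing induction on $j$. Let $z_k\to z\in N_j$ and $n_k\to+\infty$. We must show that $d\bigl(f^{-n_k}(z_k),f^{-n_k}(\pi_jz_k)\bigr)\to0$ along a subsequence.

Suppose first that $z\in W^u_l$ with $l>j$. By (F3), $\pi_jz\in W^u_l$, and for large $k$ the points $z_k$ and $\pi_jz_k$ have the same image under $\pi_l$. The induction hypothesis, applied to both sequences, gives the claim.

Otherwise $z\in W^u_j$, so $z_k=(x_k,y_k)$ with $x_k$ bounded and $y_k\to0$. If $2^{n_k}|y_k|$ is bounded, then along a subsequence $f^{-n_k}(z_k)$ and $f^{-n_k}(\pi_jz_k)$ tend to the same point of $W^s_j$. If not, we may assume $2^{n_k}|y_k|\to\infty$, and we choose $m_k$ with $1\leq2^{m_k}|y_k|<2$. Then $n_k-m_k\to+\infty$, and a subsequence of $f^{-m_k}(z_k)$ tends to a point of $W^s_j\setminus O_j$. This brings us back to the first case.
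\end{demo}

Besides $M$, we shall work in the spaces $X=\R^e\times W^s_i$, $e\geq0$, whose points are written $(b,c)$. On $X$ we put
$$\pi_j(b,c)=\pi_j(c),\qquad D\bigl((b,c),(b',c')\bigr)=\max\bigl(|b-b'|,D(c,c')\bigr),\qquad \la(b,c)=(b,f(c)).$$
The map $\la$ halves $|y|$ and is an isometry for $D$. The \emph{$j$-th stratum} of $M$ is $W^u_j$, and that of $X$ is $\R^e\times(W^s_i\cap W^u_j)$.

\begin{defi} Let $\phi$ be an open embedding of an open subset of $M$ (or of $X$) into $M'$ (or into $X'$). It \emph{respects} $O_j$ if a point lies in the $j$-th stratum exactly when its image does. It \emph{respects $O_j$ along} an equivariant homeomorphism $\psi_j:W^s_j\to W'^s_j$ if, moreover,
$$\pi'_j\phi=\psi_j\pi_j\quad\text{near every point of the $j$-th stratum in its domain.}$$
An open embedding $\xi$ of an open subset of $X$ into $X$ is \emph{leafwise} if it respects every $O_j$ along the identity. Its \emph{size} is $\|\xi\|=\sup_zD(z,\xi(z))$.
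\end{defi}

Compositions and inverses of leafwise embeddings are leafwise. Conjugation by $\la$ preserves both this property and the size.

\begin{lemm}\label{chart} Let $z\in W^s_i\cap W^u_j$ with $j>i$. On some neighborhood of $z$ in $W^s_i$ there is an open embedding $\chi=(b,\pi_j)$ into a space $\R^e\times W^s_j$, with $b(z)=0$. It respects every orbit along the identity. On compact sets, $\chi$ and $\chi^{-1}$ are uniformly continuous for $D$.
\end{lemm}
\begin{demo} By transversality there are $C^1$ coordinates $(a,b,v)$ centred at $z$ with $W^u_j=\{v=0\}$ and $W^s_i=\{a=0\}$. By (F1) and (F2), the fibres of $\pi_j$ near $z$ are graphs over the $(a,b)$-plane. So $(a,b,\pi_j)$ is a topological chart of $M$, and we restrict it to $\{a=0\}$. The second assertion is (F3). The third follows from \eqref{crit} and Lemma \ref{asymp}.
\end{demo}

We call $\chi$ a \emph{transversal chart}. The next lemma extends a conjugacy over one stable manifold, in the manner of \cite{PS}.

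\begin{lemm}\label{ext} Let $(E,E')$ be $(\emptyset,\emptyset)$ or $(A,A')$, and let $O_i$ be an orbit of positive index outside $E$. Suppose that an equivariant homeomorphism $\vp:B_{i-1}\setminus E\to B'_{i-1}\setminus E'$ respects $O_i$ along $\psi_i$. Then $\vp\cup\psi_i$ is a homeomorphism $B_i\setminus E\to B'_i\setminus E'$. If $\vp$ respects an orbit $O_j$, or respects it along $\psi_j$, then so does $\vp\cup\psi_i$.
\end{lemm}
\begin{demo} The domain of $\vp$ contains $W^u_i\setminus O_i$. Hence, for small $\tau$, the map $\vp$ sends the compact set $\{1\leq|x|\leq2,\ |x||y|\leq\tau\}$ into $N'_i$ and satisfies $\pi'_i\vp=\psi_i\pi_i$ there. By equivariance, on $\{x\neq0,\ |x||y|\leq\tau\}$ it has the form
$$\vp(x,y)=(x',\psi_i(y))\quad\text{with}\quad|x'|\leq \mathrm{const}\cdot|x|.$$
So the extension, still denoted by $\vp$, is continuous and satisfies $\pi'_i\vp=\psi_i\pi_i$ near $W^u_i\cup W^s_i$. The same argument applies to $\vp^{-1}$.

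It remains to consider a point $z\in W^s_i\cap W^u_j$ with $j>i$. Take $w\neq z$ close to $z$ with $\pi_iw=z$. By (F3), $w\in W^u_j$. If $O_j$ is respected, then $\vp(w)\in W'^u_j$, and so $\vp(z)=\pi'_i\vp(w)\in W'^u_j$; the converse is symmetric. If $O_j$ is respected along $\psi_j$, then near $w$ we have
$$\pi'_j\psi_i\pi_i=\pi'_j\pi'_i\vp=\pi'_j\vp=\psi_j\pi_j=\psi_j\pi_j\pi_i.$$
As $\pi_i$ is open, $\pi'_j\psi_i=\psi_j\pi_j$ near $z$ in $W^s_i$. Therefore, near $z$ in $M$, we get $\pi'_j\vp=\pi'_j\pi'_i\vp=\pi'_j\psi_i\pi_i=\psi_j\pi_j\pi_i=\psi_j\pi_j$.
\end{demo}

\section{Proof of the classification theorem}\label{IV}

\subsection{Necessity}

A conjugacy preserves indices and invariant manifolds, so it induces an equivalence of schemes. If it also preserves the unstable foliations, it induces an equivalence of framed schemes. Thus it is enough to prove Theorem \ref{approx}.

The tool is Proposition \ref{cut}. It says that a leafwise embedding of small size, defined near a compact set, agrees on that set with a leafwise homeomorphism of small size supported nearby.

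Let $h$ be a conjugacy from $f$ to $f'$, and put $O'_i=h(O_i)$. In this subsection, closeness of maps is measured by the supremum of $D'$. A family $g=(g_j)_{j>i}$ of equivariant homeomorphisms $g_j:W^s_j\to W'^s_j$ is \emph{coherent} if each $g_l$ respects $O_j$ along $g_j$ for all $j>l$.

\begin{lemm}\label{coherent} For every $i$ there are coherent families $(g_j)_{j\geq i}$ arbitrarily close to $h$.
\end{lemm}
\begin{demo} We use decreasing induction on $i$. For sources, take $g_i=h$. Let $O_i$ be any other orbit. Given a coherent family $g=(g_j)_{j>i}$, call an embedding \emph{$g$-adapted} if it respects each $O_j$, $j>i$, along $g_j$. Call an open set $U\subset W^s_i\setminus O_i$ \emph{good} if, for every $\ep>0$ and every coherent $g$ close enough to $h$, there is a $g$-adapted embedding $U\to W'^s_i$ which is $\ep$-close to $h$.

\smallskip
\nd{\bf Step 1.} \emph{A compact set covered by good open sets has a good neighborhood.}

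It suffices to treat two good sets $U_1,U_2$. Choose open sets $U''_l\Subset U'_l\Subset U_l$ such that $U''_1\cup U''_2$ still contains the compact set, and put $C=\cl U'_1\cap\cl U'_2$. Let $\phi_l$ be $g$-adapted on $U_l$ and very close to $h$. By a degree argument, the image of $\phi_2$ contains a fixed neighborhood of $h(C)$. So $\xi=\phi_2^{-1}\phi_1$ is defined on a fixed neighborhood of $C$. It is leafwise, and its size is small because $h^{-1}$ is uniformly continuous for the orbit distances.

Proposition \ref{cut} gives a leafwise homeomorphism $\theta$ of small size, supported in $U_2$ and equal to $\xi$ on $C$. The maps $\phi_1|_{U'_1}$ and $\phi_2\theta|_{U'_2}$ agree on the overlap, and their union is close to $h$. It is injective on $U''_1\cup U''_2$: two points with the same image are close to each other, so they lie in the same $U'_l$.

\smallskip
\nd{\bf Step 2.} \emph{Every point $z\in W^s_i\setminus O_i$ has a good neighborhood.}

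Let $z\in W^u_q$ with $q\in O_j$. We argue by decreasing induction on $j$. We work in transversal charts at $z$ and $h(z)$, which is legitimate by Lemma \ref{chart}. Fix a box $P=\{|b|\leq2r,\ |y|\leq2r\}$ in the first chart whose image under $h$ lies in the second. Then $h(b,q)=(\beta(b),h(q))$ for an embedding $\beta$. For $|b|\leq 2r$ and $c\in W^s_j$, put
$$h_0(b,c)=(\beta(b),h(c)),\qquad \psi(b,c)=(\beta(b),g_j(c)).$$
The map $\psi$ is $g$-adapted on $\{|b|<2r\}$, and it is close to $h_0$ when $g$ is close to $h$. We claim that
\begin{equation}\label{prod}
D'\bigl(h(b,c),h_0(b,c)\bigr)\to0\quad\text{as }c\to q,\text{ uniformly in }b.
\end{equation}
For the first coordinates, this is continuity. For $w=(b,c)$, the second coordinates are $\pi'_jh(w)$ and $h(\pi_jw)$. Both tend to $h(q)$. By Lemma \ref{asymp} for $f'$ and for $f$, their backward orbits are uniformly asymptotic to that of $h(w)$. So \eqref{prod} follows from \eqref{crit}.

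Let $K$ be a large multiple of the period of $q$. The compact set $P\cap\{|y|\geq2^{-K-1}\}$ meets only strata with numbers greater than $j$. By induction and Step 1, it has a good neighborhood. For $g$ close enough to $h$, let $\phi$ be a $g$-adapted embedding of that neighborhood, close to $h$. By \eqref{prod}, the leafwise embedding $\xi=\psi^{-1}\phi$ is defined on the shell
$$\{|b|<\tfrac32r,\ \ 2^{-K-1}<|y|<2^{-K+1}\},$$
and its size is as small as we wish, provided that we first take $K$ large and then take $g$ and $\phi$ close to $h$.

Apply Proposition \ref{cut} to $\la^{-K}\xi\la^K$ and to the compact set $\{|b|\leq r,\ \frac34\leq|y|\leq\frac32\}$. This set does not depend on $K$, so neither does the required bound on $\|\xi\|$. Conjugating back, we obtain a leafwise homeomorphism $\theta$ of small size which equals $\xi$ where $|b|\leq r$ and $\frac34\leq2^K|y|\leq\frac32$. On $U=\{|b|<r,\ |y|<r\}$ define
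$$\phi^*=\psi\theta\ \text{ for }2^K|y|<\tfrac32,\qquad\phi^*=\phi\ \text{ for }2^K|y|>\tfrac34.$$
This map is close to $h$ by \eqref{prod}, and each of its two pieces is a $g$-adapted embedding. Two points with the same image are close for $D$. But the $D$-distance between $\{2^K|y|\leq\frac34\}$ and $\{2^K|y|\geq\frac32\}$ is positive and independent of $K$. Hence $\phi^*$ is injective, and $U$ is good.

\smallskip
\nd{\bf Step 3.} Cover the closed manifold $(W^s_i\setminus O_i)/f$ by the projections of finitely many small good sets, each disjoint from its iterates. Take a coherent family $g$ very close to $h$. Glue the corresponding embeddings one after another as in Step 1, performing each correction in one good set and repeating it on the iterates. Since $D$ and $D'$ are invariant, this yields an equivariant $g$-adapted embedding of $W^s_i\setminus O_i$ close to $h$. On the quotients it is an open embedding between closed manifolds, close to a homeomorphism, and hence it is onto. By equivariance it extends continuously to $O_i$. This is $g_i$.
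\end{demo}

Take a coherent family $(g_j)_{j\geq1}$ close to $h$. On the basins of the sinks it is an equivariant homeomorphism which respects every $O_j$ along $g_j$. Apply Lemma \ref{ext}, with $E=\emptyset$, to the remaining orbits in turn. It shows that $\bigcup_jg_j$ is a homeomorphism $M\to M'$ which respects every $O_j$ along $g_j$. This proves Theorem \ref{approx}.

\subsection{Sufficiency}

Let $\hat\vp$ be an equivalence of framed schemes. By condition (1) of Definition \ref{equiv}, it lifts to an equivariant homeomorphism $\vp:V_f\to V_{f'}$. By condition (2) and Lemma \ref{conn}, $\vp$ induces an equivariant bijection $p\mapsto p'$ between the saddles, which preserves the index. By (D2) and the density in Lemma \ref{conn}, it also preserves the order relation between saddle orbits of index at least $2$. So we may give corresponding orbits of this kind the same number.

Let $p\in O_j$ be intermediate. By condition (3), near each point of $W^u_p\cap V_f$ we have $\pi'_j\vp=\psi\pi_j$ for a germ of homeomorphism $\psi:(W^s_p,p)\to(W^s_{p'},p')$. This germ depends on the point in a locally constant way, so it is constant by Lemma \ref{conn}. These germs are equivariant, and therefore they extend to an equivariant homeomorphism $\psi_j:W^s_j\to W'^s_j$. Thus $\vp$ respects $O_j$ along $\psi_j$.

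Apply Lemma \ref{ext}, with $E=A$, to the intermediate orbits in turn. We obtain an equivariant homeomorphism
$$\vp:M\setminus(A\cup R)\to M'\setminus(A'\cup R')$$
with two properties:
\begin{itemize}
\item[(a)] $\vp(W^u_p\setminus R)=W^u_{p'}\setminus R'$ for a bijection $p\mapsto p'$ from $\Om_{n-1}$ to $\Om'_{n-1}$;
\item[(b)] $\vp(V_f)=V_{f'}$, and $\vp(W^s_q\setminus A)=W^s_{q'}\setminus A'$ for a bijection $q\mapsto q'$ from $\Om_1$ to $\Om'_1$.
\end{itemize}
The following proposition completes the proof of Theorem \ref{main}.

\begin{prop}\label{skeleton} If an equivariant homeomorphism $M\setminus(A\cup R)\to M'\setminus(A'\cup R')$ satisfies {\rm(a)} and {\rm(b)}, then $f$ and $f'$ are topologically conjugate.
\end{prop}

To prove it, apply the next lemma first to $f,f'$ with $E=A$, and then to $f^{-1},f'^{-1}$ with $E=\emptyset$.

\begin{lemm}\label{oneside} Let $(E,E')$ be $(A,A')$ or $(\emptyset,\emptyset)$. Let $\vp:M\setminus(E\cup R)\to M'\setminus(E'\cup R')$ be an equivariant homeomorphism which satisfies {\rm(a)}, and also {\rm(b)} if $E=A$. Then there is an equivariant homeomorphism $M\setminus E\to M'\setminus E'$, which satisfies {\rm(b)} if $E=A$.
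\end{lemm}

The idea is to reduce the set where the map is undefined from $R$ to a zero-dimensional set, over which it extends automatically. Step 2 below adapts the classical argument for uniqueness of collars; compare \cite[Proposition 5.2]{BGLP}.

\medskip
\begin{demo} For $p\in\Om_{n-1}$ the coordinate $y$ is a real number, and we call the fibres $\{x=\mathrm{const}\}$ of $N_p$ \emph{verticals}. By (F3), each vertical lies in one stable manifold. In particular, it lies in $R$ or misses $R$. By (D3) and Lemma \ref{asymp}:
\begin{itemize}
\item[(V)] If $P\subset N_p$ is compact and $k\to+\infty$, then $f^{-k}(P)$ tends to $R$, and the images under $f^k$ of the vertical segments in $P$ have diameters tending uniformly to $0$.
\end{itemize}
Let $\mathcal U=W^u_{\Om_n}\setminus\Om_n$. By (D3), $\mathcal U/f$ is a closed manifold.

\smallskip
\nd{\bf Step 1. Choice of coordinates.} Let $p\in\Om_{n-1}$. The set $W^u_p\setminus R$ is the complement of a countable compact set in the sphere $W^u_p\cup\{\infty\}$, whose dimension is at least $2$. By Lemma \ref{ends}, the restriction of $\vp$ extends to a homeomorphism of the spheres. By equivariance, it sends $p$ to $p'$ and $\infty$ to $\infty$. Use it to transport the coordinate $x$ to $W^u_{p'}$, and shrink $N_{p'}$ to restore (F1). Now $\vp(x,0)=(x,0)$.

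A component $\ga$ of $W^s_p\setminus\{p\}$ lies in one of the two \emph{sides} $\{y>0\}$, $\{y<0\}$ of $N_p$; call this side $H_\ga$. Say that $\ga$ and $H_\ga$ are \emph{free} if $\ga\cap L=\emptyset$. By (F3), a free side misses $L$ and lies in $\mathcal U$. From a side which is not free, $L\setminus R$ accumulates on every point of $W^u_p\setminus R$. Since $W^u_p\setminus R$ is connected, $\vp$ matches its two sides with those of $W^u_{p'}\setminus R'$. By (a), free sides correspond to free sides.

Put $t=|x||y|$, an $f$-invariant function. For free $\ga$, the sets $H_\ga\cap\{t\leq\tau\}$ project to compact subsets of $\mathcal U/f$, which decrease to the projection of $\ga$ as $\tau\to0$. After shrinking, we may therefore assume that the free sides of $f$ are pairwise disjoint, and likewise for $f'$.

\smallskip
\nd{\bf Step 2. Insertion of collars.} Let $Q$ (resp. $Q^\circ$) be the union of the \emph{collars} $H_\ga\cap\{t\leq\frac14\}$ (resp. of the open sets $H_\ga\cap\{t<\frac14\}$) over all free $\ga$. Define an equivariant map $\kappa:M\setminus R\to M\setminus R$ as follows. It is the identity outside the free sides. In a free side it moves points along the verticals, replacing $t$ by
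$$0\ \text{ if }t\leq\tfrac14,\qquad 2t-\tfrac12\ \text{ if }\tfrac14\leq t\leq\tfrac12,\qquad t\ \text{ if }t\geq\tfrac12.$$
For $x\neq0$, let $I_x$ be the vertical segment $\{0\leq t\leq\frac12\}$ over $x$ on the side $H_\ga$. It depends continuously on $x$, and it lies in $R$ or misses $R$. By (V), it tends to $R$ as $x\to0$, and its diameter tends to $0$ as $|x|\to\infty$. Since $\kappa$ moves points only inside these segments, it is continuous and proper. It maps $M\setminus(R\cup Q)$ bijectively onto $M\setminus R$.

Define a bijection $\vp_1:M\setminus(E\cup R)\to M'\setminus(E'\cup R')$. On a collar, it is the map to the corresponding collar which preserves $x$ and $|y|$. For $z\notin Q$, $\vp_1(z)$ is the unique point outside $Q'$ which $\kappa'$ sends to $\vp\kappa(z)$. The map $\vp_1$ is equivariant, and
\begin{equation}\label{collar}\kappa'\vp_1=\vp\kappa.\end{equation}

Let us check continuity. Let $z_k\to z$. Since $\kappa'$ is proper, all limit points of $\vp_1(z_k)$ lie in $I'=\kappa'^{-1}(\vp\kappa(z))$. There is nothing to prove if $I'$ is a point. Otherwise $\kappa(z)\in W^u_p$ for some $p$ with a free side. Then $I=\kappa^{-1}(\kappa(z))$ and $I'$ are vertical segments in $N_p$ and $N_{p'}$, and $\vp_1(I)=I'$. If the $z_k$ lie in $W^u_p$ or in the collars of $p$, convergence is clear from the formula. If not, we may assume that they lie on one side of $W^u_p$, beyond its collar if there is one. Then $z$ is the end of $I$ on that side. The segments $I_x$ of other saddles which come close to $I$ are short and miss $W^u_p$, and similarly for $I'$. So $\kappa(z_k)$ stays on that side, and $\vp_1(z_k)$ lies on the corresponding side of $W^u_{p'}$, beyond its collar if there is one. Hence $\vp_1(z_k)$ tends to the corresponding end of $I'$, which is $\vp_1(z)$. The inverse of $\vp_1$ is continuous for the same reason.

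The formula for $\vp_1$ in the collars makes sense on the whole open set $Q^\circ$, including the points of $R$. So, with $T=R\setminus Q^\circ$, we have an equivariant homeomorphism
$$\vp_1:M\setminus(E\cup T)\to M'\setminus(E'\cup T').$$

\smallskip
\nd{\bf Step 3. Collapse of arcs.} We construct a continuous surjection $\mu:M\to M$, commuting with $f$, such that:
\begin{itemize}
\item[(i)] $\mu$ preserves each stable manifold, and $\mu^{-1}(A)=A$;
\item[(ii)] $\mu$ identifies two distinct points only if both lie in $T$;
\item[(iii)] the compact set $\mu(T)$ has dimension zero.
\end{itemize}

A point $z\in T\cap\mathcal U$ lies on a separatrix $\ga$, of some saddle $p$, which is not free. The set $\ga\cap L$ is closed in $\ga$, non-empty, and invariant under a power of $f$. So the component of $\ga\setminus L$ containing $z$ is a bounded open arc, disjoint from its iterates. Each end of this arc lies in some $W^u_q\subset L$. Near that end, the arc is a piece of a vertical of $N_q$ without points of $L$. By (F3) this piece lies in a free side, and hence in $Q^\circ$ close to the end. Consequently $z$ is interior to a compact subarc $J$ whose ends are outside $T$.

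Consider the box $P=\{|x|\leq\rho\}\times J\subset N_p$. It lies in $\mathcal U$ by (F3), and it is disjoint from its iterates. For small $\rho$, its top and bottom miss $T$. Its lateral boundary misses $R$ if the sphere $\{|x|=\rho\}$ avoids the countable set $W^u_p\cap R$. So we can choose $\rho$ with $\partial P\cap T=\emptyset$.

Since $(T\cap\mathcal U)/f$ is compact, the iterates of finitely many such boxes $P_1,\dots,P_s$ cover $T\cap\mathcal U$. Let $T_l$ be the part of $T\cap P_l$ lying outside all iterates of $P_1,\dots,P_{l-1}$. It is a compact subset of $\Int P_l$, because the boundaries of the boxes miss $T$. Write $P_l=\{|x|\leq\rho\}\times[y_0,y_1]$. Choose a continuous function $\omega\geq0$ on $P_l$ which vanishes exactly on $T_l$ and equals $1$ on $\partial P_l$, and put
$$\mu_l(x,y)=\left(x,\ y_0+(y_1-y_0)\,\frac{\int_{y_0}^{y}\omega(x,v)\,dv}{\int_{y_0}^{y_1}\omega(x,v)\,dv}\right).$$
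This map is the identity on $\partial P_l$. It collapses the vertical segments contained in $T_l$ and identifies nothing else. The compact set $\mu_l(T_l)$ lies on countably many verticals and contains no vertical segment, so it has dimension zero.

Extend $\mu_l$ equivariantly to the iterates of $P_l$, and by the identity elsewhere. The displacement on $f^k(P_l)$ tends to $0$ as $k\to+\infty$ by (V), and as $k\to-\infty$ because $P_l$ lies in the basin of a source. So $\mu_l$ is continuous on $M$.

Put $\mu=\mu_s\cdots\mu_1$. Property (i) holds because points move along verticals. The maps $\mu_1,\dots,\mu_{l-1}$ are supported away from the iterates of $T_l$. Hence the identifications made by $\mu$ are exactly those made by the individual $\mu_l$. This gives (ii), and shows that $\mu(T_l)$ is homeomorphic to $\mu_l(T_l)$. The set $T\setminus\mathcal U$ is countable by Lemma \ref{conn}. So $\mu(T)$ is a countable union of compact sets of dimension zero, and (iii) follows from the sum theorem \cite[Theorem II 2]{HW}.

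\smallskip
\nd{\bf Step 4. Extension.} By (ii), $\mu$ maps $M\setminus T$ homeomorphically onto $M\setminus\mu(T)$. Construct $\mu'$ in the same way. We get an equivariant homeomorphism
$$\vp_2=\mu'\vp_1\mu^{-1}:M\setminus(E\cup\mu(T))\to M'\setminus(E'\cup\mu'(T')).$$
Suppose $E=A$. The maps $\kappa$ and $\kappa'$ also have property (i), so \eqref{collar} shows that $\vp_2$ satisfies (b). A sequence in $M\setminus A$ tends to $A$ if and only if it is eventually of the form $f^{n_k}(w_k)$, with $n_k\to+\infty$ and with $w_k$ in a compact subset of $V_f$. So $\vp_2$ matches sequences tending to $A$ with sequences tending to $A'$.

For either choice of $E$, Lemma \ref{ends} now extends $\vp_2$ to a homeomorphism $M\setminus E\to M'\setminus E'$. It is equivariant by density.
\end{demo}

\section{Limits of the classification in dimension $n\geq4$}\label{V}

\subsection{Proof of Theorem \ref{needed}}

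Let $\mathcal E$ be a Euclidean vector bundle of rank $n-2$ over $\Sph^2=\R^2\cup\{\infty\}$, with an orthogonal connection. Let $M$ be the sphere bundle obtained by adding a point at infinity to each fibre. Lift the flow $u\mapsto2^{-t}u$ of $\Sph^2$ horizontally, and let $f$ be the time-one map of the lift composed with multiplication by $\frac12$ in the fibres. The non-wandering set of $f$ consists of four hyperbolic fixed points, of indices $0$, $2$, $n-2$ and $n$.

Parallel transport along rays identifies the basin of the sink with $\R^2\times\R^{n-2}$, on which $f$ is the homothety of ratio $\frac12$. The punctured unstable manifolds of the two saddles are the two punctured factors. Hence $f\in MS(M)$, and its scheme does not depend on $\mathcal E$. But $w_2(M)$ vanishes for the trivial bundle and does not vanish when $w_2(\mathcal E)\neq0$. The corresponding manifolds are not homeomorphic.

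If $n=4$ and $\mathcal E$ has Euler number $2k$, then $M$ is diffeomorphic to $\Sph^2\times\Sph^2$. The closures of the unstable manifolds of the saddles are spheres with self-intersections $\pm2k$ and $0$. So $|k|$ is a conjugacy invariant.\hfill$\diamond$

\subsection{Proof of Theorem \ref{undec}}

We let two leaves cut out of $\hat V_f$ a region with a complicated fundamental group. Then we thread a third leaf through this region along a given word.

\begin{lemm}\label{group} For $n\geq4$ there are intersecting collapsible polyhedra $Z_+,Z_-\subset\Sph^n$ such that the complement of $Z=Z_+\cup Z_-$ is connected and its fundamental group $\Lambda$ has unsolvable word problem.
\end{lemm}
\begin{demo} The group theory used here can be found in \cite[Chapter IV]{LS}. To a finite presentation $G=\langle x_i\mid r_l\rangle$ associate
$$G^\sharp=\langle a_i,b_i,t\mid[a_i,b_j],\ [t,a_ib_i],\ [t,r_l(a)]\rangle.$$
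This is an HNN extension of the product of two free groups. The letter $t$ centralizes the Mihailova subgroup, which consists of the pairs of words that are equal in $G$. By Britton's lemma, $[t,u(a)]=1$ in $G^\sharp$ if and only if $u=1$ in $G$.

Take a finitely presented group $G_0$ with unsolvable word problem, and put $G=G_0^\sharp$ and $\Lambda=G^\sharp$. The word problem of $\Lambda$ is unsolvable. Each relator of $G$ has the form $[x_i,u]=x_i^{-1}u^{-1}x_iu$. Modulo the relations $[a_i,b_j]$, we have $a_ib_i\,[a_i,u(a)]=u(a)^{-1}a_ib_i\,u(a)$. Hence $\Lambda$ is the quotient of the free group on the letters $a_i,b_i,t$ by finitely many commutators of conjugates of the elements $a_i$, $b_i$, $a_ib_i$, $t$.

Let $\Upsilon\subset\Sph^3$ be a split union of an unknotted circle and of planar theta-graphs, one for each $i$. The group of its complement is free on $a_i,b_i,t$, and the meridians of the edges are $a_i$, $b_i$, $a_ib_i$, $t$. The complement of the suspension of $\Upsilon$ in $\Sph^4$ has the same group. This suspension is the union of two cones $Z_+$ and $Z_-$.

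Push a finger of $Z_+$ along an arc in the complement, from an open $2$-cell of $Z_+$ through an open $2$-cell of $Z_-$. By Casson's lemma \cite{Ca}, this adds exactly one relation to the group: the meridians of the two cells, joined along the arc, commute. Choosing disjoint arcs suitably, we impose all the relations of $\Lambda$. The polyhedron $Z_+$ has only been moved by an isotopy, so it is still a cone. For $n>4$, take the joins of $Z_\pm$ with $\Sph^{n-5}$ in $\Sph^n=\Sph^4*\Sph^{n-5}$. They are cones, and the homotopy type of the complement is unchanged.
\end{demo}

Let $N(Z)$ be a regular neighborhood of $Z$. By \cite{Hi}, its interior contains smooth closed balls $C_\pm$ with $Z_\pm\subset\Int C_\pm$.

\medskip
\nd{\bf A flow.} Take a Morse-Smale gradient flow on $M$, of a self-indexing function, with one source and one sink. Let $\Sigma$ be a level between the indices $1$ and $2$. Let $\Delta\subset\Sigma$ be a small closed ball whose trajectories all run from the source to the sink.

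In four disjoint flow tubes through $\Delta$, insert standard cancelling pairs of equilibria. Three pairs lie above $\Sigma$, and each consists of a source and a saddle of index $n-1$; call these saddles $\si_+,\si_1,\si_2$. The fourth pair lies below $\Sigma$ and consists of a sink and a saddle $\si_-$ of index $1$. The invariant hypersurfaces of the four saddles meet $\Sigma$ in the boundaries of disjoint balls $\Delta_+,\Delta_1,\Delta_2,\Delta_-\subset\Delta$, which can be taken as small as we like.

Call the new flow $\Phi^t$, and use it to identify $V_{\Phi^1}$ with $\Sigma\times\R$. Put
$$\Pi=\Delta\times[\tfrac14,\tfrac34],\qquad Y_*=\Delta_*\times[\tfrac14,\tfrac34]\quad(*=+,1,2,-).$$
The symbol $\partial Y_*$ will denote the lateral boundary. On $\Sph^n$ we start from a flow with two equilibria, so that $\Phi^t$ has ten, none of them intermediate.

\medskip
\nd{\bf The diffeomorphism $F$.} Take a small open ball $\Pi_0\subset\Pi$ away from the four cylinders. Identify it with $\Sph^n$ minus a point lying outside $N(Z)$. Join $Y_\pm$ to $C_\pm$ by a thin tube missing $Y_1$ and $Y_2$, and let $\tilde Y_\pm$ be the resulting boundary connected sum. We arrange that $\partial\tilde Y_+$ and $\partial\tilde Y_-$ are transverse. They intersect, because $Z_+\cap Z_-\neq\emptyset$. We also arrange that $\Pi_0$ and $\tilde Y_\pm$ miss $\ell\times[\frac14,\frac34]$ for some arc $\ell\subset\Delta$ from $\partial\Delta_1$ to $\partial\Delta_2$.

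There are diffeomorphisms $\theta_\pm$, supported in $\Int\Pi\setminus(Y_1\cup Y_2)$, with $\theta_\pm(Y_\pm)=\tilde Y_\pm$. Put
$$F=\theta_+\Phi^1\theta_-^{-1}.$$
The unstable manifolds of the saddles of $F$ meet $\Pi$ in $\partial\tilde Y_+$, $\partial Y_1$ and $\partial Y_2$, and their stable manifolds meet it in $\partial\tilde Y_-$. So $F\in MS(M)$.

Let $\mathcal W=\Int\Pi\setminus(N(Z)\cup\tilde Y_+\cup\tilde Y_-\cup Y_2)$. It is obtained from $\Int\Pi\setminus N(Z)$ by removing a regular neighborhood of a graph. Since $n\geq4$, we have $\pi_1(\mathcal W)=\Lambda$.

\medskip
\nd{\bf The diffeomorphisms $f_w$.} Let $\D$ be the closed unit ball of $\R^{n-1}$, and $\D_\ep$ the open ball of radius $\ep$. Fix a semialgebraic $C^2$ function $\nu$ with support in $\Int\D$ and equal to $1$ near $0$. Let $\Xi\subset\D$ be a polygonal bouquet of circles based at $0$, with rational vertices and one circle for each generator of $\Lambda$. Take it so small that $|v|\sup|\nabla\nu|<1$ for $v\in\Xi$.

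There is a smooth embedding $\iota:\D\times[0,1]\to\Int\Pi\setminus(\tilde Y_+\cup Y_2)$ with two properties. Its image $S$ meets the axis of $Y_1$ exactly in $\iota(0\times[0,1])$. The set $\iota(\Xi\times[0,1])$ lies in $\mathcal W$, where the circles represent the generators. Indeed, start with a small cylinder around a piece of the axis. The complement of $\tilde Y_+$, $Y_2$ and the axis in $\Int\Pi$ is simply connected, and homotopic embeddings of a graph are isotopic in dimension $n\geq4$. So an ambient isotopy fixing these three sets carries $\Xi\times\{\frac12\}$ onto a bouquet of generators in $\mathcal W$. It remains to keep a thin slice of the cylinder.

Choose $\ep$ such that $\nu=1$ on $\D_\ep$ and $\iota\bigl(\cl(\Xi+\D_\ep)\times[0,1]\bigr)\subset\mathcal W$. Take $\Delta_1$ so small that $Y_1\cap S\subset\iota(\D_\ep\times[0,1])$.

For a word $w$ in the generators, let $\ga_w:[0,1]\to\Xi$ be a piecewise polynomial $C^2$ loop, with rational data, which spells $w$ and is constant near $0$ and $1$. Define a diffeomorphism $\Theta_w$ of $M$, supported in $\Int S$, by
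$$\Theta_w\bigl(\iota(v,s)\bigr)=\iota\bigl(v+\nu(v)\ga_w(s),\,s\bigr),$$
and put $f_w=\Theta_wF$. The only change in the invariant manifolds of the saddles in $\Pi$ is that $\partial Y_1$ is replaced by $\Theta_w(\partial Y_1)$, which still misses $\tilde Y_-$. So $f_w\in MS(M)$. The sets $A$, $R$, $V_f$ are the same for $f_w$, $F$ and $\Phi^1$. Using the fundamental domain $\Sigma\times[0,1]$, we identify their orbit spaces with $\hat V=\Sigma\times\R/\Z$.

\begin{lemm}\label{word} The diffeomorphisms $f_w$ and $F$ are topologically conjugate if and only if $w=1$ in $\Lambda$.
\end{lemm}
\begin{demo} Suppose $w=1$. The axes of $\Theta_w(Y_1)$ and $Y_1$ are then homotopic in $\mathcal W$ relative to their ends, and hence isotopic. By uniqueness of tubular neighborhoods, some diffeomorphism $\Psi$ with compact support in $\mathcal W$ maps $\Theta_w(Y_1)$ onto $Y_1$. Define $\vp=F^k\Psi f_w^{-k}$ on $\Phi^k(\Pi)$ for $k\in\Z$, and let $\vp$ be the identity elsewhere. The sets $\Phi^k(\Pi)$ accumulate only on $A\cup R$. So $\vp$ is an equivariant homeomorphism of $M\setminus(A\cup R)$. It satisfies (a) and (b), and Proposition \ref{skeleton} applies.

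Conversely, suppose there is a conjugacy. It preserves the pair $\{\si_1,\si_2\}$. Indeed, these are the only saddles of index $n-1$ whose separatrices come from two different sources and whose unstable manifolds meet no stable manifold of another saddle. For $F$, the annulus $\ell\times\R/\Z$ shows that the leaves of $\si_1$ and $\si_2$ contain loops with $\eta=1$ which are freely homotopic in the complement of the other leaves. So the same is true for $f_w$.

Such a homotopy cannot enter the regions of $\hat V$ which are bounded by the leaves of $\si_\pm$ and contain $\tilde Y_\pm$. Hence it misses $Z$. Collapse the complement of $\Pi_0$ to a point; this gives a map $\hat V\setminus Z\to\Sph^n\setminus Z$. The two leaves are copies of $\Sph^{n-2}\times\Sph^1$, so a loop in them is determined up to homotopy by $\eta$. Our map sends the first loop to the conjugacy class of $w$, and the second to a point. Hence $w=1$.
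\end{demo}

\nd{\bf Effectiveness.} It remains to replace $f_w$ by a semialgebraic map. Let $U$ be the open region below $\Sigma$. The pair $(F,\iota)$ has three properties:
\begin{itemize}
\item $F(\cl U)\subset U$ and $S\subset U\setminus F(\cl U)$;
\item $\iota\bigl((\D\setminus\D_\ep)\times[0,1]\bigr)$ lies in the basins of the sources of $F$;
\item $\iota\bigl(\cl(\Xi+\D_\ep)\times[0,1]\bigr)$ lies in the basins of the sinks of $F$.
\end{itemize}
These properties and the condition $F\in MS(M)$ are open, and they do not involve $w$. They imply that $\Theta_wF\in MS(M)$ for every $w$. Indeed, an orbit passes through $S$ at most once, and if it does, it comes from a source or goes to a sink. The other orbits and the non-wandering set are unchanged.

Approximate $F$ and $\iota$ in the $C^2$ topology by polynomial maps with rational coefficients, followed by the nearest-point projection onto $M$. We get a semialgebraic pair $(\tilde F,\tilde\iota)$, joined to $(F,\iota)$ by a path of pairs with the properties above. By structural stability, the map $\tilde f_w$ built from $(\tilde F,\tilde\iota)$ is conjugate to $f_w$. A finite description of $\tilde f_w$ is computable from $w$. By Lemma \ref{word}, an algorithm as in Theorem \ref{undec} would solve the word problem of $\Lambda$.\hfill$\diamond$

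\section{Topological background}\label{VI}

The first lemma is the usual extension of a homeomorphism to the ends of a manifold.

\begin{lemm}\label{ends} Let $Z$, $Z'$ be closed zero-dimensional subsets of manifolds $Y$, $Y'$ of dimension at least $2$. Let $\vp:Y\setminus Z\to Y'\setminus Z'$ be a homeomorphism such that a set is relatively compact in $Y$ exactly when its image is relatively compact in $Y'$. Then $\vp$ extends to a homeomorphism $Y\to Y'$.
\end{lemm}
\begin{demo} Let $U_k$ be open balls decreasing to $z\in Z$. The sets $U_k\setminus Z$ are connected and dense in $U_k$ \cite[Theorem IV 4]{HW}. So $\bigcap_k\cl\vp(U_k\setminus Z)$ is a non-empty compact connected set. It lies in $Z'$, and hence it is a point. This defines a continuous extension of $\vp$. The extension of $\vp^{-1}$ is its inverse.
\end{demo}

Below, $C^\ep$ is the open $\ep$-neighborhood of a set $C$, and the support of an embedding is the closure of the set of points it moves. We use the theorem of R.~Edwards and R.~Kirby in the following form.

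\begin{prop}\label{EK} For every compact $C\subset\R^e$ and every $\ep>0$ there is $\de>0$ with the following property. To each open embedding $\zeta:C^\ep\to\R^e$ which is $\de$-close to the inclusion one can assign, continuously in $\zeta$, an isotopy $E_t(\zeta)$ of $\R^e$ which is $\ep$-close to the identity, is supported in $C^{\ep/2}\cap(\supp\zeta)^{\ep/2}$, and satisfies $E_0(\zeta)=\mathrm{id}$ and $E_1(\zeta)|_C=\zeta|_C$.
\end{prop}

Indeed, \cite[Theorem 5.1]{EK} gives a small deformation $\zeta_t$ of $\zeta$, continuous in $\zeta$ and constant outside a prescribed neighborhood of $C$, with $\zeta_1=\mathrm{id}$ on $C$. One puts $E_t(\zeta)=\zeta\zeta_t^{-1}$. The theorem also allows one to prescribe finitely many closed sets with neighborhoods, so that $\zeta_t$ is the identity on such a set whenever $\zeta$ is the identity on its neighborhood. A finite cover by small cubes gives the condition on the support.

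We now prove the analogue for the spaces $X=\R^e\times W^s_i$ of Section \ref{III}. Neighborhoods $C^\ep$ in $X$ refer to the maximum of the Euclidean distances in $b$ and in $y$, different components being infinitely far apart. Sizes of maps refer to the orbit distance. The induction over strata follows L.~Siebenmann \cite{Si}. His theorem requires a locally conical structure, which is absent here because strata accumulate in infinitely many sheets. We use instead the discrete self-similarity $\la$, for which $D$ is invariant.

\begin{prop}\label{cut} For every compact $C\subset X$ and every $\ep>0$ there is $\de>0$ with the following property. If $\xi:C^\ep\to X$ is a leafwise embedding with $\|\xi\|<\de$, then there is a leafwise homeomorphism $\theta$ of $X$ such that
$$\theta|_C=\xi|_C,\qquad\|\theta\|<\ep,\qquad\supp\theta\subset C^\ep\cap(\supp\xi)^\ep.$$
\end{prop}
\begin{demo} {\bf Step 1. Two formal remarks.} Suppose the statement holds for a compact set $C_2$ and for all small closed neighborhoods of a compact set $C_1$. Then it holds for $C_1\cup C_2$. Indeed, take $\rho<\ep/3$ small. First find a very small $\theta_1$ which equals $\xi$ on $\cl C_1^\rho$. The embedding $\theta_1^{-1}\xi$ is small, and it is the identity on $C_1^\rho$. Apply the statement to it on $C_2$, with $\rho$ in place of $\ep$. The resulting $\theta_2$ is the identity on $C_1$, and $\theta=\theta_1\theta_2$ is as required. Consequently, if the statement holds for all compact subsets of each of a family of open sets, it holds for all compact subsets of their union.

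Next, suppose the statement holds for all compact subsets of a compact set $C_*$. Then one $\de$ serves for all of them. To see this, cover $C_*$ by finitely many compact subsets of diameter less than $\ep/2$. Replace $C$ by the union of those it meets, and $\ep$ by $\ep/2$. Only finitely many sets arise in this way.

\smallskip
\nd{\bf Step 2. Embeddings which preserve $c$.} We prove the statement for embeddings of the form $\xi(b,c)=(\xi_c(b),c)$, with $\theta$ of the same form. If $C=C_1\times C_2$, choose a continuous function $\tau:W^s_i\to[0,1]$ equal to $1$ on $C_2$ and to $0$ outside $C_2^{\ep/2}$. Using Proposition \ref{EK}, put
$$\theta(b,c)=\bigl(E_{\tau(c)}(\xi_c)(b),\,c\bigr).$$
Step 1 is valid within this class of maps, so it gives the statement for finite unions of products. Every compact $C$ lies in such a union contained in $C^{\ep/2}$.

\smallskip
\nd{\bf Step 3. Induction.} We use decreasing induction on $i$, for all $e$ at once. If $O_i$ consists of sources, Step 2 suffices. In general, by Lemma \ref{chart}, each point of $X$ with $y\neq0$ has a neighborhood modelled on some $\R^{e'}\times W^s_j$ with $j>i$. The chart preserves leafwise maps and, on compact sets, smallness of size. By induction and Step 1, the statement holds for all compact subsets of $\{y\neq0\}$.

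Now let $C\subset\{|b|\leq r,\ |y|\leq r\}$ be any compact set, and fix $\rho<\min(\ep,r)/10$. A leafwise embedding $\xi:C^\ep\to X$ preserves $c$ near $\{y=0\}$. So there is an even integer $K$, depending on $\xi$, such that $\xi$ preserves $c$ on $C^{2\rho}\cap\{|y|\leq2^{1-K}r\}$. Cut $C$ into pieces $\la^k(C_k)$, $0\leq k\leq K$, where
$$C_k=\la^{-k}(C)\cap\{r/2\leq|y|\leq r\}\ \text{ for }k<K,\qquad C_K=\la^{-K}(C)\cap\{|y|\leq r\}.$$
The embedding $\xi_k=\la^{-k}\xi\la^k$ is leafwise, it is defined on $C_k^\ep$, and $\|\xi_k\|=\|\xi\|$. For $k<K$, the sets $\cl C_k^\rho$ lie in a fixed compact subset of $\{y\neq0\}$. The set $\cl C_K^\rho$ lies in a fixed compact set, and $\xi_K$ preserves $c$ on $C_K^{2\rho}$. By Steps 1 and 2, the statement is therefore available for all the pieces, with constants that depend neither on $k$ nor on $K$.

The sets $\la^k(C_k^{2\rho})$ and $\la^{k'}(C_{k'}^{2\rho})$ are disjoint when $|k-k'|\geq2$. For each even $k$, take a very small leafwise homeomorphism which equals $\xi_k$ on $\cl C_k^\rho$ and is supported in $C_k^{2\rho}\cap(\supp\xi_k)^\rho$. Conjugate it back by $\la^k$, and let $\theta_1$ be the product of these maps. Their supports are disjoint, so $\|\theta_1\|$ is the largest of their sizes.

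The embedding $\xi'=\theta_1^{-1}\xi$ is small, and it is the identity on $\la^k(C_k^\rho)$ for all even $k$. For each odd $k$, apply the statement to $\la^{-k}\xi'\la^k$ and $C_k$, with $\rho/2$ in place of $\ep$. This embedding is the identity on the $\rho/2$-neighborhoods of the adjacent pieces $\la^{\pm1}(C_{k\pm1})$. So the resulting homeomorphism is the identity on these pieces. Conjugate it back, and let $\theta_2$ be the product over odd $k$.

Then $\theta=\theta_1\theta_2$ equals $\xi$ on every piece, and hence on $C$. Its size is less than $\ep$. The condition on its support holds because $\la$ does not increase Euclidean distances. The required bound on $\|\xi\|$ did not depend on $K$, so the proof is complete.
\end{demo}

\end{document}
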